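\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\ii}{\mathbf{i}}
\newcommand{\dmax}{\overline{\Delta}}
\newcommand{\code}[1]{\langle #1\rangle}
\newcommand{\opt}[1]{#1^{?}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\title{AC-Feasibility on Tree Networks is\\ Strongly NP-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
AC-feasibility is known to be strongly NP-hard on general networks and
weakly NP-hard on trees. This paper shows that it is strongly NP-hard on
trees, even when all lines are identical, no bus has more than three
neighbors, and the demands come from a fixed set of nine values. No bound
on phase angles or generation is needed. A second reduction shows that the
load flow equations, with one slack bus and no limits at all, are strongly
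NP-hard on stars.
\end{abstract}

\section*{Nomenclature}
\begin{tabular}{ll}
$N$, $N_G$, $N_L$ & buses, generators, loads\\
$\ii$, $z^*$ & imaginary unit, conjugate of $z$\\
$y=g+\ii b$ & line admittance\\
$V_i$, $\theta_i$ & voltage and phase angle at bus $i$\\
$\dmax$ & bound on phase angle differences\\
$S_{ij}=p_{ij}+\ii q_{ij}$ & power sent from $i$ towards $j$\\
$P_i+\ii Q_i$ & demand at load $i$\\
$c_0$, $c_1$, $d$ & targets used in the reduction\\
$f_0$, $f_1$ & maps that append a letter\\
$\code{w}$ & angle that encodes the word $w$\\
$\Pi$ & pattern
\end{tabular}

\section{Introduction}

Optimal power flow, like most optimization problems on an AC network,
cannot be solved without also settling \emph{AC-feasibility}: is there an
operating point that serves the given demands? Distribution systems are
usually operated radially, which gives this question particular weight on
trees.

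Lehmann, Grastien, and Van Hentenryck \cite{lgv} proved that
AC-feasibility is NP-hard on stars. They reduce from subset sum and store
its numbers in the line admittances, so the hardness is weak. Their
argument fixes the voltage magnitudes and uses a bound on phase angle
differences. Lehmann's thesis \cite{thesis} establishes NP-hardness on
radial networks for related problems, among them a power flow problem.
Bienstock and Verma \cite{bv} proved strong NP-hardness using networks
with many cycles. On the positive side, the second-order cone relaxation
is exact on trees under additional conditions \cite{gan}, and it decides
whether the load flow equations are solvable when all lines have the same
$R/X$ ratio \cite{dms}. Trees also admit approximation schemes whose
running time is polynomial in the size of the network and in the inverse
of the tolerance \cite{bm,graphical}.

Strong hardness has therefore been associated with meshed networks; see
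\cite{graphical} and, recently, \cite{dai}. One qualification is in order.
Wojtczak \cite{woj} showed that subset sum remains NP-hard for rational
weights with small numerators and denominators, and such weights can be
substituted into \cite{lgv}. The resulting stars still have unbounded
degree and ever more distinct admittances, whose common denominator is
exponentially large.

This paper proves that AC-feasibility on trees is hard without any growth
in the numerical data. In the model of \cite{lgv}, for every fixed line
admittance and every fixed angle bound, the problem is NP-hard on trees of
maximum degree three with identical lines and nine possible demands
(Theorem~\ref{thm:main}). The degree cannot be lowered to two unless
P${}={}$NP. The bounds on angles and generation may be dropped and, with
degree four, the fixed voltage magnitudes may be replaced by a band of any
width. Finally, two different $R/X$ ratios make the load flow problem
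strongly NP-hard with no limits of any kind (Theorem~\ref{thm:star}).

\section{Problem Definition}

This section fixes the model and rewrites it in the form used by the
proof. A network is a tree whose buses $N$ are partitioned into generators
$N_G$ and loads $N_L$. A line $ij$ has an admittance $y=g+\ii b\neq0$ with
$g\ge0$ and $b\le0$. Given voltages $V_i=|V_i|e^{\ii\theta_i}$, bus $i$
sends the power
\[
S_{ij}=p_{ij}+\ii q_{ij}=y^*\,V_i\,(V_i-V_j)^*
\]
into this line. For a fixed $0<\dmax\le\pi/2$, AC-feasibility asks for
voltages such that
\begin{align}
\textstyle\sum_j S_{ij}&=P_i+\ii Q_i && (i\in N_L),\label{eq:load}\\
\textstyle\sum_j p_{ij}&\ge0 && (i\in N_G),\label{eq:gen}\\
|\theta_i-\theta_j|&\le\dmax && (ij\text{ a line}),\label{eq:angle}\\
|V_i|&=1 && (i\in N).\label{eq:volt}
\end{align}
This is the model of \cite{lgv}, where \eqref{eq:angle} is also shown to
amount to a thermal limit. A load consumes real power when $P_i<0$. Under
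\eqref{eq:volt}, we have $S_{ij}=S(\theta_i-\theta_j)$ and
$p_{ij}=p(\theta_i-\theta_j)$ with
\[
S(\delta)=y^*(1-e^{\ii\delta}),\quad
p(\delta)=g(1-\cos\delta)-b\sin\delta .
\]

All admittances and demands are \emph{rational}, meaning that their real
and imaginary parts are. An angle $\delta$ is \emph{Pythagorean} if
$e^{\ii\delta}$ is rational; such angles form a dense additive group. A
problem is \emph{strongly} NP-hard if it remains NP-hard when all
numerators and denominators are polynomially bounded in $|N|$.

Suppose now that all lines have the same admittance $y$ and that
\eqref{eq:volt} holds. Color the buses black and white so that neighbors
differ. The \emph{label} of a line $\ell$ with black end $i$ and white end
$j$ is $x_\ell=\theta_i-\theta_j$, taken modulo $2\pi$. On a tree, every
assignment of labels comes from some phase angles. A load of degree $r$
has \emph{target} $c$ if it is black with demand $y^*(r-c)$, or white with
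demand $y^*(r-c^*)$. For either color, \eqref{eq:load} becomes
\begin{equation}\label{eq:target}
\sum_{\ell\ni i}e^{\ii x_\ell}=c .
\end{equation}
A network can thus be specified by its targets. A \emph{$c$-triple} is a
multiset of three angles whose exponentials sum to $c$. A load of degree
three meets its target $c$ exactly when its labels form a $c$-triple.

\section{AC-Feasibility on Trees of Degree Three is Strongly NP-Hard}

The idea of the proof is to store a binary word in a single label. A path
of loads writes a word letter by letter and may skip some letters. Many
such paths are then forced to write the same word. Geometrically,
\eqref{eq:target} describes a four-bar linkage, and computing with
linkages is an old idea (see \cite{km}).

The first lemma allows labels to be copied without error.

\begin{lemma}\label{lem:unique}
Two unit complex numbers with a nonzero sum are determined, up to order,
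by that sum. Consequently, if $|c|>1$, an angle lies in at most one
$c$-triple, and two adjacent loads of degree three that meet the same
target $c$ have the same triple.
\end{lemma}
\begin{proof}
If $|\zeta|=|\zeta'|=1$ and $s=\zeta+\zeta'\ne0$, then
$s^*=s/(\zeta\zeta')$. Hence $\zeta$ and $\zeta'$ are the roots of
$z^2-sz+s/s^*$. For the second claim, take $s=c-e^{\ii x}$ and note that
adjacent loads share a label.
\end{proof}

\noindent
Unwanted solutions are eliminated by the triangle inequality. We say that
$c$ \emph{rejects} $t$ if $|c-e^{\ii t}|>2$, in which case $t$ lies in no
$c$-triple. For small Pythagorean angles $0<\eta<\tau$, define the
rational targets
\begin{align*}
c_0&:=1+e^{5\ii\tau}+e^{10\ii\tau},\\
c_1&:=1+e^{\ii(5\tau-\eta)}+e^{10\ii\tau},\\
d&:=1+e^{5\ii\tau}+e^{6\ii\tau}.
\end{align*}

\begin{lemma}\label{lem:local}
For every sufficiently small $\tau$, there are $\eta$, an interval
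$I=(-\rho,\rho)$ with $\rho<\tau$, and smooth functions
$u,v,u_a,v_a,f_a$ on $I$ such that the following hold for all $x\in I$ and
$a\in\{0,1\}$.
\begin{enumerate}
\item[(a)] The multisets
\begin{align*}
T_a(x)&:=\{x,\;u_a(x),\;v_a(x)\},\\
T(x)&:=\{x,\;u(x),\;v(x)\},\\
T^*(x)&:=\{x,\;-u(-x),\;-v(-x)\}
\end{align*}
are a $c_a$-triple, a $d$-triple, and a $d^*$-triple. The values of
$u_a,v_a,u,v$ are within $\tau/4$ of $5\tau,10\tau,5\tau,6\tau$
respectively.
\item[(b)] The target $d$ rejects $v_a(x)$, the target $d^*$ rejects
$u(x)$ and $v(x)$, and the target $c_a$ rejects $-u(-x)$ and $-v(-x)$.
\item[(c)] $f_a(x)\in I$, $u(f_a(x))=u_a(x)$, and
$\frac14\le f_a'(x)\le\frac25$.
\item[(d)] $f_0(0)=0$, and $\kappa:=f_1(0)$ satisfies $0<\kappa<\rho/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For fixed reals $\alpha,\beta,t$, expanding the cosines gives
\begin{multline*}
|1+e^{\ii\alpha\tau}+e^{\ii\beta\tau}-e^{\ii t\tau}|^2\\
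=4+\bigl(3t^2-2(\alpha+\beta)t-(\alpha-\beta)^2\bigr)\tau^2+O(\tau^4).
\end{multline*}
The coefficient of $\tau^2$ is positive for $(\alpha,\beta)=(5,6)$ with
$t\in\{10,-5,-6\}$, and for $(\alpha,\beta)=(5,10)$ with $t\in\{-5,-6\}$.
So, for small $\tau$, the target $d$ rejects $10\tau$, the target $d^*$
rejects $5\tau$ and $6\tau$, and $c_0$ rejects $-5\tau$ and $-6\tau$.

Consider the equation $e^{\ii x}+e^{\ii\tilde u}+e^{\ii\tilde v}=c$. Its
Jacobian determinant in $(\tilde u,\tilde v)$ is
$\sin(\tilde v-\tilde u)$. Where this is nonzero, the implicit function
theorem gives $\tilde u$ and $\tilde v$ as smooth functions of $(x,c)$.
Differentiating, multiplying by $e^{-\ii\tilde v}$, and taking real parts
yields
\[
\frac{\partial\tilde u}{\partial x}
=\frac{\sin(\tilde v-x)}{\sin(\tilde u-\tilde v)} .
\]
With $c=d$ and the base point $(x,\tilde u,\tilde v)=(0,5\tau,6\tau)$,
this defines $u$ and $v$. Since $u'(0)=-\sin6\tau/\sin\tau<0$, the
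function $u$ has a decreasing local inverse. With $c$ near $c_0$ and the
base point $(0,5\tau,10\tau)$, it defines $\tilde u(x,c)$ and
$\tilde v(x,c)$. The function $F(x,c):=u^{-1}(\tilde u(x,c))$ is smooth
near $(0,c_0)$, vanishes there, and satisfies
\[
\frac{\partial F}{\partial x}(0,c_0)
=\frac{\sin10\tau\,\sin\tau}{\sin5\tau\,\sin6\tau}
\longrightarrow\frac13\qquad(\tau\to0).
\]
Fix $\tau$ so small that this derivative lies in $(\frac14,\frac25)$ and
the five rejections hold. Put $u_a:=\tilde u(\cdot,c_a)$,
$v_a:=\tilde v(\cdot,c_a)$, and $f_a:=F(\cdot,c_a)$. By continuity, there
is a $\rho<\tau$ such that (a), (b), and the bounds on $f_a'$ hold on $I$
for all sufficiently small $\eta$. Finally,
$\kappa=u^{-1}(5\tau-\eta)$ is positive and tends to $0$ with $\eta$, so
we may choose $\eta$ with $\kappa<\rho/2$. Then
$|f_a(x)|\le\kappa+\frac25\rho<\rho$ on $I$.
\end{proof}

\noindent
Fix $\tau$ and $\eta$ as in Lemma~\ref{lem:local}, with $12\tau\le\dmax$.
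The targets $c_0,c_1,d$ then have modulus greater than $1$. Let
$J:=[0,2\kappa]\subset I$. By (c) and (d),
\[
f_0(J)\subseteq[0,\tfrac45\kappa],\qquad
f_1(J)\subseteq[\kappa,\tfrac95\kappa].
\]
Choose a Pythagorean angle $x_0\in(\frac45\kappa,\kappa)$. The \emph{code}
of the empty word is $x_0$, and $\code{wa}:=f_a(\code{w})$ for a binary
word $w$ and a letter $a$. This is the usual coding of words by
contractions with disjoint images \cite{hutch}.

\begin{lemma}\label{lem:code}
There is a $\gamma>0$ such that
$|\code{w}-\code{w'}|\ge\gamma\,4^{-|w|}$ for all words $w\ne w'$.
\end{lemma}
\begin{proof}
Let $\gamma$ be the least distance between two of the sets $f_0(J)$,
$\{x_0\}$, $f_1(J)$. Remove the longest common suffix of $w$ and $w'$. The
codes of the remaining words lie in different sets among these three.
Restoring the suffix takes at most $|w|$ letters, and each multiplies the
distance by at least $\frac14$.
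\end{proof}

\noindent
A \emph{pattern} is a nonempty sequence of symbols from
$\{0,1,\opt0,\opt1\}$. A word \emph{matches} the pattern if it is obtained
by replacing each optional symbol $\opt a$ with either $a$ or nothing. To
each symbol we associate a \emph{block}, which is a path of loads with the
following targets:
\[
a:\ (c_a,\,d),\qquad\quad \opt a:\ (c_a,\,c_a,\,d,\,d).
\]
The \emph{branch} of a pattern is a path of loads. It starts with a leaf
of target $e^{\ii x_0}$ and continues with the blocks of the symbols in
order. Consecutive blocks are joined through a \emph{separator} made of
two loads of target $d^*$. For instance, the branch of $1\,\opt0$ has
targets
\[
e^{\ii x_0},\ \ c_1,\ d,\ \ d^*,\ d^*,\ \ c_0,\ c_0,\ d,\ d .
\]
One more line, the \emph{outlet}, joins the last block to a load of degree
three and target $d^*$ outside the branch. Every load of the branch except
the leaf also has a generator of its own as a neighbor, and so has degree
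three.

\begin{lemma}\label{lem:branch}
Consider the branch of a pattern $\Pi$. If \eqref{eq:target} holds at its
loads and at the far end of its outlet, then the outlet has label
$\code{w}$ for some $w$ that matches $\Pi$. Conversely, for every such
$w$, the loads of the branch can meet their targets with outlet label
$\code{w}$ and all labels in $[-11\tau,11\tau]$.
\end{lemma}
\begin{proof}
The line at the leaf has label $x_0\in J$. We follow the path, using
Lemma~\ref{lem:unique} and Lemma~\ref{lem:local}(b). Suppose that a block
or a separator is entered with label $x\in J$.

\emph{Block $a$.} Its first load has triple $T_a(x)$, so the next line
carries $u_a(x)$ or $v_a(x)$. The target $d$ rejects $v_a(x)$. As
$u_a(x)=u(f_a(x))$, the second load has triple $T(f_a(x))$. The load after
the block has target $d^*$, which rejects every member of this triple
other than $f_a(x)$. The block is therefore left with label $f_a(x)$.

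\emph{Block $\opt a$.} The first two loads both have triple $T_a(x)$.
Since $d$ rejects $v_a(x)$, the middle line carries $x$ or $u_a(x)$. The
last two loads then both have triple $T(x)$, or both have triple
$T(f_a(x))$. As before, the block is left with label $x$ or $f_a(x)$.

\emph{Separator.} Both loads have triple $T^*(x)$. The next load has
target $c_0$ or $c_1$, which rejects every member other than $x$. The
separator is left with label $x$.

The first claim follows by induction. For the converse, use these labels
along the path:
\begin{align*}
\text{block }a:&\quad x,\ u_a(x),\ f_a(x);\\
\opt a\text{ taken}:&\quad x,\ v_a(x),\ u_a(x),\ v(f_a(x)),\ f_a(x);\\
\opt a\text{ skipped}:&\quad x,\ v_a(x),\ x,\ v(x),\ x;\\
\text{separator}:&\quad x,\ -u(-x),\ x.
\end{align*}
Any two consecutive labels are distinct members of a triple for the load
between them. The third member goes on the line to that load's generator.
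\end{proof}

\noindent
Finding a word that matches several patterns is a known hard problem
\cite{maier,mns}. The next lemma adapts the standard reduction from
independent set to common subsequences \cite{maier,blin}. Its proof is
included for completeness. Let $H$ be a graph with vertices $1,\dots,n$
and $m$ edges, and let $k\le n$. With powers denoting repetition, define
\[
\Pi_0:=(\opt0\,1)^n,\qquad
\Pi_1:=(\opt1)^n\bigl(0\,(\opt1)^n\bigr)^k .
\]
For every edge $\{r,s\}$ with $r<s$, define $\Pi_{rs}:=B_1\cdots B_{n+1}$,
where $B_r=B_{s+1}=\opt1$ and $B_t=\opt0\,\opt1$ for all other $t$.

\begin{lemma}\label{lem:pattern}
Some word matches all $m+2$ patterns if and only if $H$ has an independent
set of size $k$.
\end{lemma}
\begin{proof}
The words matching $\Pi_0$ are $w=0^{z_1}1\cdots0^{z_n}1$ with
$z\in\{0,1\}^n$. Such a word matches $\Pi_1$ exactly when $\sum_tz_t=k$.
It remains to show that it matches $\Pi_{rs}$ exactly when $z_r=0$ or
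$z_s=0$.

If $z_r=0$, skip $B_{s+1}$, and if $z_s=0$, skip $B_r$. In both cases the
remaining $n$ factors produce $w$. Conversely, in any match the $t$-th $1$
of $w$ comes from $B_t$ or $B_{t+1}$, and once the second case occurs it
persists. If $z_r=1$, the $r$-th $1$ cannot come from $B_r$, which offers
no $0$ to precede it. Then the $(s-1)$-th and $s$-th $1$ come from $B_s$
and $B_{s+1}$. No $0$ is available between them, so $z_s=0$.
\end{proof}

\noindent
These lemmas combine to give the main result.

\begin{theorem}\label{thm:main}
Fix any rational admittance $y$ and any $0<\dmax\le\pi/2$. There is a set
$D$ of at most nine rational numbers such that AC-feasibility is NP-hard
on trees of maximum degree three in which every line has admittance $y$
and every demand lies in $D$. The same holds if \eqref{eq:gen},
\eqref{eq:angle}, or both are removed.
\end{theorem}
\begin{proof}
We reduce from independent set \cite{gj}. Given $(H,k)$, build the branch
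of each of the $m+2$ patterns. Add a path of $m+2$ loads of target $d^*$,
called the \emph{spine}, and attach one outlet to each of them. Give each
end of the spine a new generator as its third neighbor. Finally, attach to
every generator a \emph{local load}, which is a leaf with demand
$S(-12\tau)$.

The resulting network $\mathcal N_{H,k}$ is a tree of maximum degree three
with $O(n(n+m))$ buses. Its demands are
\begin{gather*}
y^*(3-c)\quad\text{for }c\in\{c_0,c_1,d,c_0^*,c_1^*,d^*\},\\
y^*(1-e^{\pm\ii x_0}),\qquad S(-12\tau).
\end{gather*}
These nine numbers are rational and do not depend on $(H,k)$, so the
construction takes polynomial time. The two cases below prove all versions
of the theorem at once.

\medskip\noindent
Case 1: If $H$ has an independent set of size $k$, then
\eqref{eq:load}--\eqref{eq:volt} have a solution.\\
By Lemma~\ref{lem:pattern}, some word $w$ matches every pattern. Use
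Lemma~\ref{lem:branch} to give every outlet the label $x=\code{w}$. Along
the spine, including the lines to its two generators, alternate the labels
$-u(-x)$ and $-v(-x)$. Every spine load then has triple $T^*(x)$. Let each
generator lead its local load by $12\tau$. All demands are met, and all
angle differences are at most $12\tau\le\dmax$ in absolute value. Each
generator produces
\begin{multline*}
p(12\tau)+p(\delta)=g(2-\cos12\tau-\cos\delta)\\
-b(\sin12\tau+\sin\delta)
\end{multline*}
for some $|\delta|\le11\tau$, and this is nonnegative.

\medskip\noindent
Case 2: If \eqref{eq:load} and \eqref{eq:volt} have a solution, then $H$
has an independent set of size $k$.\\
By Lemma~\ref{lem:branch}, the outlet of each pattern $\Pi$ has label
$\code{w_\Pi}$ for some word $w_\Pi$ that matches $\Pi$. The adjacent
spine load has triple $T^*(\code{w_\Pi})$, whose only member in $I$ is
$\code{w_\Pi}$. By Lemma~\ref{lem:unique}, all spine loads have the same
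triple, so all these codes are equal. By Lemma~\ref{lem:code}, the words
are equal too. Lemma~\ref{lem:pattern} now provides the independent set.
\end{proof}

\noindent
Multiplying $y$ and $D$ by a common denominator makes all admittances and
demands bounded integers, so the hardness is strong in the integer sense
as well. Under the exponential time hypothesis, independent set cannot be
solved in time $2^{o(n+m)}$ \cite{ipz}. The networks of
Theorem~\ref{thm:main} then admit no algorithm with running time
$2^{o(\sqrt{|N|})}$.

The degree bound is the best possible.

\begin{proposition}
For fixed $y$, $\dmax$, and finite $D$, AC-feasibility on paths with
identical lines and demands in $D$ is decidable in linear time.
\end{proposition}
\begin{proof}
A path without loads is feasible. At a load, \eqref{eq:target} leaves
finitely many choices for the one or two labels. This follows from
Lemma~\ref{lem:unique} if the target is nonzero; otherwise
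\eqref{eq:angle} forces the labels to be $\pm\pi/2$. All lines at loads
thus take their angle differences from a fixed finite set.

Consider a maximal run of $r\ge1$ generators, with prescribed differences
on the lines that join it to loads. If it can satisfy \eqref{eq:gen} and
\eqref{eq:angle}, then so can a run of $r+1$ generators. Indeed, split a
line of difference $\delta$ into two lines of difference $\delta$. The new
generator produces $p(\delta)+p(-\delta)\ge0$, and no other balance
changes. A run is therefore checked by comparing $r$ with a threshold,
possibly infinite, from a fixed finite table. One sweep along the path,
maintaining the set of possible differences, decides feasibility.
\end{proof}

\section{The Hardness is Robust to Changes in the Model}

This section extends Theorem~\ref{thm:main} to voltage bands, to networks
in which every load is a consumer, and to approximate solutions. The first
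corollary removes the need for narrow voltage bounds. It even allows the
lower bound to be zero.

\begin{corollary}\label{cor:band}
Fix rationals $0\le L\le1\le M$ with $L<M$. Theorem~\ref{thm:main} holds,
with maximum degree four and twelve demands, when \eqref{eq:volt} is
replaced by $L\le|V_i|\le M$.
\end{corollary}
\begin{proof}
Let $\mu:=\max(L,M/2)$. Attach to every bus $i$ of $\mathcal N_{H,k}$ a
path $i,h_1,h_2,h_3$, whose three new loads have the demands
\[
y^*(1-M),\quad y^*M(2M-1-\mu),\quad y^*\mu(\mu-M).
\]
If $|V_i|=1$, these are met by the voltages $V_i$, $MV_i$, $\mu V_i$. All
three lie in the band, the new angle differences vanish, and $S_{ih_1}=0$.

Conversely, the equation at $h_3$ reads
\[
V_{h_3}V_{h_2}^*=|V_{h_3}|^2+\mu(M-\mu)>0 .
\]
So $V_{h_2}$ and $V_{h_3}$ have the same phase, which we may take to be
zero, and $V_{h_2}=V_{h_3}+\mu(M-\mu)/V_{h_3}$. The bound $V_{h_2}\le M$
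is then equivalent to $M-\mu\le V_{h_3}\le\mu$. Since either $M-\mu=\mu$
or $L=\mu$, we get $V_{h_3}=\mu$ and $V_{h_2}=M$. The equation at $h_2$
now gives $V_{h_1}=1$, and the equation at $h_1$ gives $V_i=1$. The path
therefore enforces $|V_i|=1$ and exchanges no power with $i$.
\end{proof}

\noindent
Some loads of $\mathcal N_{H,k}$ may have $P_i>0$. The model permits this,
but it can be avoided.

\begin{corollary}
If $b<0$, then AC-feasibility is NP-hard on trees of maximum degree four
with identical lines and ten possible demands, all with $P_i<0$.
\end{corollary}
\begin{proof}
Since $p(0)=0$ and $p'(0)=-b>0$, there is a Pythagorean angle $\alpha$
with $0<2\alpha\le\dmax$, $p(-\alpha)<0$, and $p(\alpha)+p(-2\alpha)<0$.
Join each load $i$ of $\mathcal N_{H,k}$ to a new load $h$ with demand
$S(\alpha)+S(-2\alpha)$, and join $h$ to a new generator $j$. By
Lemma~\ref{lem:unique}, the demand at $h$ is met exactly when
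$\{\theta_h-\theta_i,\theta_h-\theta_j\}=\{\alpha,-2\alpha\}$. Constraint
\eqref{eq:gen} at $j$ excludes $\theta_h-\theta_j=\alpha$ and allows the
other choice. Hence $S_{ih}=S(-\alpha)$, and adding $S(-\alpha)$ to the
demand at $i$ gives an equivalent network. The nine original demands are
$O(\tau)$, so for small $\tau$ all demands now have negative real part.
\end{proof}

\noindent
Theorem~\ref{thm:main} is consistent with the approximation schemes of
\cite{bm,graphical}, which take time polynomial in $1/\varepsilon$ for
tolerance $\varepsilon$. The next corollary shows that, unless
P${}={}$NP, this dependence cannot become polynomial in
$\log(1/\varepsilon)$, even for fixed data.

\begin{corollary}
There is a constant $K$ with the following property. If voltages
satisfying \eqref{eq:volt} meet every demand of $\mathcal N_{H,k}$ to
within $\varepsilon=2^{-Kn}$, then $H$ has an independent set of size $k$.
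\end{corollary}
\begin{proof}
Implied constants depend only on $y$ and $D$. Each equation
\eqref{eq:target} holds to within $O(\varepsilon)$. Let $J'\subset I$ be a
compact interval with $J$ in its interior. On compact subsets of $I$, the
rejections in Lemma~\ref{lem:local}(b) hold with a uniform margin, and the
members of each triple in (a) stay away from being equal or opposite. The
roots in the proof of Lemma~\ref{lem:unique} are then locally Lipschitz
functions of $s$. So if one label at a load is within $O(\varepsilon)$ of
a member of such a triple for its target, the other two labels are within
$O(\varepsilon)$ of the other members.

A block or separator has at most four loads. By the proof of
Lemma~\ref{lem:branch}, when it is entered with a label $x\in J'$, it is
left with a label within $O(\varepsilon)$ of one of its exact outputs $x$
or $f_a(x)$. These maps do not expand distances, so the errors at most add
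up. As $|N|=O(n^3)$, the entering labels stay in $J'$ for large $K$. Each
outlet label is thus within $O(|N|\varepsilon)$ of $\code{w_\Pi}$, for
some $w_\Pi$ that matches its pattern $\Pi$.

Adjacent spine loads share a label, so their outlet labels differ by
$O(\varepsilon)$. It follows that
$|\code{w_\Pi}-\code{w_{\Pi_0}}|=O(|N|\varepsilon)$ for every $\Pi$. For
large $K$ this is less than $\gamma4^{-2n}$. Since $|w_{\Pi_0}|\le2n$,
Lemma~\ref{lem:code} makes all the words equal, and
Lemma~\ref{lem:pattern} applies.
\end{proof}

\section{Load Flow on Star Networks is Strongly NP-Hard}

Corollary~\ref{cor:band} still needs an upper bound on the voltages. This
section removes all limits. In the \emph{load flow problem}, the only
generator is a slack bus with voltage $1$, and the only constraints are
the equations \eqref{eq:load}. On trees with a single $R/X$ ratio, a
convex program decides whether a solution exists \cite{dms}. The next
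theorem shows that any second ratio makes the problem hard. The star and
its two-valued leaves follow \cite{lgv}, and the use of reciprocals of
primes follows \cite{woj}. The additional ingredient is that the line to
the slack bus pins down the voltage at the center.

\begin{theorem}\label{thm:star}
Fix rational admittances $y_0$ and $y$ such that $y/y_0$ is not real. The
load flow problem is strongly NP-hard on stars in which the line to the
slack bus has admittance $y_0$ and all other admittances are positive
multiples of $y$.
\end{theorem}
\begin{proof}
We reduce from exact cover by 3-sets \cite{gj}. Given a nonempty family
$\mathcal F$ of 3-element subsets of a set $X$, this problem asks whether
some subfamily partitions $X$. Assign to the elements $e\in X$ the first
$|X|$ primes $\pi_e>|\mathcal F|$, and let $n_e$ be the number of sets
containing $e$. Define the constants
\[
\lambda:=(y/y_0)^*,\qquad
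\hat V:=\frac{\lambda}{\lambda-\lambda^*},\qquad
\nu:=|\hat V|^2 .
\]
The center $h$ is a load with demand $y_0^*(\nu-\hat V)+y^*\nu|X|$.
Besides the slack bus, there is one leaf $j$ for each set
$C\in\mathcal F$ and one for each element $e\in X$. Its line has
admittance $a_jy$ and its demand is $-a_j\sigma_j\nu y^*$, where
\begin{align*}
a_C&:=\sum_{e\in C}\frac1{\pi_e}, & \sigma_C&:=\frac29,\\
a_e&:=2-\frac{2(n_e+1)}{3\pi_e}, & \sigma_e&:=\frac14 .
\end{align*}
All $a_j$ are positive, and all numerators and denominators are
polynomially bounded.

The equation at leaf $j$ is $V_jV_h^*=|V_j|^2+\sigma_j\nu$. Its right side
is positive, so it holds exactly when $V_j=t_jV_h$ for a real $t_j$ with
\begin{equation}\label{eq:leaf}
(t_j-t_j^2)\,|V_h|^2=\sigma_j\nu .
\end{equation}
Then $S_{hj}=a_jy^*|V_h|^2(1-t_j)$. With the real number
$W:=\sum_ja_j(1-t_j)$, the equation at $h$ becomes
\begin{equation}\label{eq:hub}
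(|V_h|^2-V_h)-(\nu-\hat V)+\lambda\bigl(|V_h|^2W-\nu|X|\bigr)=0 .
\end{equation}
Completing the square shows that, for every complex $V$,
\[
\operatorname{Im}\bigl(\lambda^*(|V|^2-V)\bigr)
=\operatorname{Im}(\lambda)\,\bigl(\nu-|V-\hat V|^2\bigr).
\]
Multiplying \eqref{eq:hub} by $\lambda^*$ and taking imaginary parts
therefore gives $|V_h-\hat V|^2=0$. Hence \eqref{eq:hub} is equivalent to
$V_h=\hat V$ and $W=|X|$.

For $V_h=\hat V$, equation \eqref{eq:leaf} says that $t_e=\frac12$ and
$t_C\in\{\frac13,\frac23\}$. Call $C$ \emph{chosen} if $t_C=\frac13$, and
let $m_e$ be the number of chosen sets containing $e$. Then
\[
W=\sum_{e\in X}\Bigl(\frac{n_e+m_e}{3\pi_e}+\frac{a_e}2\Bigr)
=|X|+\frac13\sum_{e\in X}\frac{m_e-1}{\pi_e}.
\]
If the last sum vanishes, clearing denominators shows that $\pi_e$ divides
$m_e-1$ for every $e$. Since $|m_e-1|<\pi_e$, this means $m_e=1$. So
$W=|X|$ exactly when the chosen sets partition $X$, and the load flow
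equations are solvable exactly when such a choice exists.
\end{proof}

\section{Conclusion}

Neither cycles, nor large numbers, nor buses of high degree are needed to
make AC-feasibility hard. Identical lines and nine demands suffice on
trees of degree three, so the difficulty can reside entirely in the layout
of the network. The limits used in \cite{lgv} are not essential either.
Bounds on angles and generation can be dropped, an upper voltage bound can
replace fixed magnitudes, and even that bound is unnecessary once two
$R/X$ ratios are present.

The hard instances are sensitive to small perturbations, as the
approximation schemes for trees require, and Theorem~\ref{thm:star} uses
low-voltage solutions and data of polynomial rather than constant size.
This paper does not settle whether exact AC-feasibility on trees belongs
to NP.

\end{document}
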